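# Large deviation principle for component point processes with arbitrary intensity and radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Owada proved a large deviation principle, with relative entropy as rate function, for the isolated $k$-point clusters of uniform points in the sparse regime. We remove both restrictions. For arbitrary atomless intensity measures and arbitrary radii, a large deviation principle holds along subsequences whenever the expected number of clusters diverges. A two-point condition is necessary and sufficient for the rate function to be relative entropy for all marks. For a fixed density $f$, the sparse-regime principle holds if and only if $f\in L^k$, and in the critical regime we identify the rate function for every $f$. As applications, we treat persistent Betti numbers in every dimension. For ordinary Betti numbers and Morse critical points in dimension at least three, the Poissonian principle holds exactly below a polylogarithmic threshold.

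## 1. Introduction

This paper studies large deviations of the small components of a random geometric graph, for general distributions of the points and general radii. Random elements $\zeta_n$ satisfy a *large deviation principle* (LDP) with rate $a_n\to\infty$ and lower semicontinuous rate function $I$ if, for all measurable $A$,
$$-\inf_{\operatorname{int}A}I\le\liminf_{n\to\infty}\frac{\log\mathbb P(\zeta_n\in A)}{a_n}\le\limsup_{n\to\infty}\frac{\log\mathbb P(\zeta_n\in A)}{a_n}\le-\inf_{\bar A}I .$$
The rate function is *good* if its level sets are compact [4].

Call $k$ sample points a *cluster* if their diameter is at most $Lr_n$ and their distance from the other points is at least $tr_n$. The main theorem of Hirsch and Owada [9, Theorem 2.1] concerns uniform points of intensity $n$ in $[0,1]^d$, in the *sparse regime*
$$\rho_{k,n}:=n^kr_n^{d(k-1)}\to\infty,\qquad \lambda_n:=nr_n^d\to0.\tag{1.1}$$
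It gives an LDP for the point process of cluster shapes, with rate $\rho_{k,n}$ and a relative entropy as rate function. That paper leaves three problems open: inhomogeneous points, the other regimes, and topological applications beyond the plane.

Our main result, Theorem 2.1, allows any sequence of atomless distributions and any radii. Let $b_n$ be the expected number of clusters. The LDP has entropy form for all marks exactly when a Chen–Stein quantity $\Delta_n$, which measures pairs of nearby clusters, is $o(b_n)$. We deduce the optimal hypothesis on the density in the sparse regime, and treat the critical regime $\lambda_n\to c\in(0,\infty)$ and the dense regime $\lambda_n\to\infty$. We also decide when the topological LDPs of [9] extend to higher dimensions.

Several papers continue [9]. Hirsch and Willhalm [11] obtain lower tails for a larger class of functionals of homogeneous points. Sakihara and Tsunoda [15] prove moderate deviations in the setting of [9], and observe that its LDP extends to the $\tau$-topology. Sparse systems of moving particles are studied in [5]. The closest recent result is [10], an LDP for the number of $k$-components of a homogeneous Poisson process on the torus in the dense regime, based on the asymptotics of [14]. For homogeneous points in the critical regime, LDPs for local functionals are classical [8, 16, 17].

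Section 2 states the main results, Section 3 treats additive functionals, and Section 4 contains the topological applications. The proofs are in Section 5. In [9, 10], congruent blocks are compared with a Poisson limit. Here we estimate the Laplace functional directly, by an argument related to Suen's inequality [12], with constants independent of the intensity measure. When the limit is not Poissonian, we use near-additivity in the spirit of [17].

Three limitations should be noted. The size $k$ is fixed. When $\Delta_n\ne o(b_n)$, we evaluate the limiting Laplace functional only for the models of Theorem 2.2(ii) and Corollary 2.4. Above the threshold of Section 4, we prove that the Poissonian LDP fails, but do not determine the true upper tail.

## 2. Model and main results

Fix integers $d,k\ge2$ and reals $0<t<L$. Let $\mu_n$ be atomless probability measures on $\mathbb R^d$, and let $r_n>0$. Let $\mathcal P_n$ be a Poisson process with intensity measure $\nu_n=n\mu_n$, and let $\mathcal B_n$ consist of $n$ independent points with law $\mu_n$.

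For a finite set $Y$, let $\ell(Y)$ be its lexicographically first point, and put
$$B_n(Y)=\{x:\operatorname{dist}(x,Y)<tr_n\},\qquad V_n(Y)=\nu_n(B_n(Y)).$$
The set $\mathcal C_n(X)$ of clusters of $X$ consists of the $k$-point sets $Y$ with $\operatorname{diam}Y\le Lr_n$ and $X\cap B_n(Y)=Y$. By the Mecke formula, $\mathcal C_n(\mathcal P_n)$ has intensity measure
$$\tau_n(dY)=\frac1{k!}\mathbf 1\{\operatorname{diam}Y\le Lr_n\}\,e^{-V_n(Y)}\,\nu_n^k(dY).$$
Let $b_n$ be its total mass. With $\mathcal N_n=\{(Y,Y'):Y\ne Y',\ \operatorname{dist}(Y,Y')\le2tr_n\}$, define
$$\Delta_n=\mathbb E\big|\mathcal C_n(\mathcal P_n)^2\cap\mathcal N_n\big|+(\tau_n\otimes\tau_n)(\mathcal N_n).$$
These two terms correspond to the error terms of Poisson approximation in [1].

Let $\phi_n$ be measurable *marks*, mapping $k$-point sets to a Polish space $E$, and let $a_n\to\infty$. Put
$$\xi_n=\frac1{a_n}\sum_{Y\in\mathcal C_n(\mathcal P_n)}\delta_{\phi_n(Y)},$$
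and define $\xi_n^{\mathsf B}$ likewise from $\mathcal B_n$. Let $\mathcal G$ be either the bounded continuous or the bounded measurable functions on $E$. The space $M_+(E)$ of finite measures carries the topology and $\sigma$-field generated by the maps $\eta\mapsto\eta(g)=\int g\,d\eta$, $g\in\mathcal G$. This is the weak topology or the finer $\tau$-topology, respectively.

We assume only that, for some nonzero $\tau\in M_+(E)$,
$$\mathbb E\,\xi_n(g)\to\tau(g)\qquad\text{for all }g\in\mathcal G.\tag{2.1}$$
If $a_n=b_n\to\infty$, this always holds for the cluster count, where $E$ is a point. Define
$$\Lambda_n(g)=\frac1{a_n}\log\mathbb Ee^{a_n\xi_n(g)},\qquad \mathcal H(\eta|\tau)=\int\log\frac{d\eta}{d\tau}\,d\eta-\eta(E)+\tau(E),$$
with $\mathcal H(\eta|\tau)=\infty$ unless $\eta\ll\tau$. For a functional $\Lambda$ on $\mathcal G$, write $\Lambda^*(\eta)=\sup_g\{\eta(g)-\Lambda(g)\}$. All LDPs in this section have rate $a_n$.

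**Theorem 2.1.**

(i) *Assume (2.1). Then $(\xi_n)$ satisfies an LDP with a good rate function if and only if $\Lambda(g)=\lim_n\Lambda_n(g)$ exists for all $g\in\mathcal G$. The rate function is then $\Lambda^*$. Every subsequence has a further subsequence along which this holds.*

(ii) *If (2.1) holds and $\Delta_n=o(b_n)$, then $(\xi_n)$ and $(\xi_n^{\mathsf B})$ satisfy the LDP with good rate function $\mathcal H(\cdot|\tau)$.*

(iii) *Conversely, let $a_n=b_n\to\infty$ and $\Delta_n\ne o(b_n)$. Then there are Borel sets $A_n$ such that, along a subsequence, the marks $\phi_n(Y)=\mathbf 1\{\ell(Y)\in A_n\}$ satisfy (2.1) and $(\xi_n)$ satisfies an LDP whose rate function is not $\mathcal H(\cdot|\tau)$.*

Now let $\mu_n$ have a fixed density $f$. Write a cluster in lexicographic order as $(x,x+r_ny_1,\dots,x+r_ny_{k-1})$. Its shape $\mathbf y$ lies in
$$S=\{\mathbf y\in(\mathbb R^d)^{k-1}:0\prec y_1\prec\dots\prec y_{k-1},\ \operatorname{diam}(0,\mathbf y)\le L\}.$$
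For $u\ge0$ and bounded measurable $h$ on $S$, define
$$\Pi(u,h)=\lim_{R\to\infty}R^{-d}\log\mathbb E\exp\sum_Yh(\mathbf y).\tag{2.2}$$
Here $Y$ runs over the clusters, with radius $1$ in place of $r_n$, of a Poisson process of intensity $u$ on $[0,R)^d$. The limit exists by Lemma 5.5.

**Theorem 2.2.** *Let $f$ be any probability density. Take $E=(\mathbb R^d)^k$, $\phi_n(Y)=(x,\mathbf y)$ and the $\tau$-topology.*

(i) *Assume (1.1) and let $a_n=\rho_{k,n}$. Then $(\xi_n)$ satisfies an LDP if and only if $f\in L^k$. In that case $(\xi_n)$ and $(\xi_n^{\mathsf B})$ both have rate function $\mathcal H(\cdot|\tau)$, where $\tau=f(x)^k\mathbf 1_S(\mathbf y)\,dx\,d\mathbf y$.*

(ii) *Let $\lambda_n\to c\in(0,\infty)$ and $a_n=n$. Put $\Psi_u(g)=c^{-1}\int\Pi(ucf(x),g(x,\cdot))\,dx$. Then $(\xi_n)$ and $(\xi_n^{\mathsf B})$ satisfy LDPs with good rate functions $\Psi_1^*$ and $(\Psi^{\mathsf B})^*$, where*
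$$\Psi^{\mathsf B}(g)=\inf_{u>0}\{u-1-\log u+\Psi_u(g)\}.$$

Taking $f=\mathbf 1_{[0,1]^d}$ in (i) and forgetting $x$ gives Theorem 2.1 of [9]. For densities bounded above and below, the criterion depends only on the regime.

**Corollary 2.3.** *Let $f$ lie between two positive constants on a bounded Lipschitz domain and vanish elsewhere, and let $a_n=b_n\to\infty$. The following are equivalent:*

(a) *$\Delta_n=o(b_n)$;*

(b) *$(\lambda_n)$ has no limit point in $(0,\infty)$;*

(c) *$|\mathcal C_n(\mathcal P_n)|/b_n$ satisfies the LDP on $[0,\infty)$ with rate function $x\log x-x+1$;*

(d) *the same holds for $|\mathcal C_n(\mathcal B_n)|/b_n$.*

For other densities, the entropy form can fail in both the sparse and the dense regime.

**Corollary 2.4.** *Let $f(x)=c_0|x|^{-\alpha}$, either on the unit ball with $d/k\le\alpha<d$ and $\lambda_n\to0$, or on its complement with $\alpha>d$ and $\lambda_n\to\infty$. Put $R_n=\lambda_n^{1/\alpha}$ and assume $a_n:=(R_n/r_n)^d\to\infty$. Then $\Delta_n\asymp a_n$.*

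*If $\alpha=d/k$, then $b_n\asymp a_n\log(1/\lambda_n)$, so $\Delta_n=o(b_n)$. If $\alpha>d/k$, then $b_n\asymp a_n$, and with marks $(x/R_n,\mathbf y)$ the sequence $(\xi_n)$ satisfies the LDP with rate function $\Lambda^*$, where*
$$\Lambda(g)=\int_{\mathbb R^d}\Pi(c_0|x|^{-\alpha},g(x,\cdot))\,dx.$$

Finally, the marks in Theorem 2.1(iii) cannot be dispensed with.

**Proposition 2.5.** *There are $\mu_n$ and $r_n$ with $b_n\to\infty$ and $\Delta_n\asymp b_n$ for which statement (c) of Corollary 2.3 holds.*

## 3. Large deviation principles for geometric and topological functionals

In Sections 3 and 4 we assume (1.1) and a fixed density $f$. Join two points of a finite set $X$ if their distance is less than $t$. Let $T(X)=\sum_YH(Y)$, summed over the connected components $Y$ of $X$. The measurable $\mathbb R^m$-valued function $H$ satisfies the following conditions, for some $\gamma\ge1$.

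- **(H1)** $H$ is translation invariant and vanishes on disconnected sets.
- **(H2)** $H(Y)=0$ for almost every $Y$ with $|Y|<k$.
- **(H3)** $|H(Y)|\le C|Y|^\gamma$ for almost every $Y$.

For the converse, the exponent $\gamma$ must be attained stably.

- **(H4)** We have $m=1$ and $H\ge0$. For some $K$ and all large $N$, there are at most $KN$ disjoint balls of radius $N^{-K}$ in $B(0,K)$ such that $T(X)\ge N^\gamma$ for almost every $X$ consisting of one point from each ball.

We say that $T$ satisfies the *Poissonian LDP* if $T(r_n^{-1}\mathcal P_n)/\rho_{k,n}$ satisfies the LDP with rate $\rho_{k,n}$ and rate function
$$I(x)=\sup_{\theta\in\mathbb R^m}\Big\{\theta\cdot x-\frac{\int f^k}{k!}\int_{(\mathbb R^d)^{k-1}}\big(e^{\theta\cdot H(0,\mathbf y)}-1\big)d\mathbf y\Big\}.$$
All results of Sections 3 and 4 also hold with $\mathcal B_n$ in place of $\mathcal P_n$. Call $f$ *regular* if it is bounded, and bounded away from zero on some ball.

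**Theorem 3.1.** *Assume (H1)–(H3).*

(i) *If $\gamma=1$ and $f\in L^k$, the Poissonian LDP holds.*

(ii) *If $\gamma>1$ and $f$ is bounded, it holds provided that*
$$\rho_{k,n}=o\big((\log n)^{\gamma/(\gamma-1)}\big).\tag{3.1}$$

(iii) *If $\gamma>1$, $f$ is regular and (H4) holds, then (3.1) is also necessary.*

The obstruction in (iii) is localization, as for the edge counts in [3].

## 4. Applications in stochastic topology

The applications in [9] require $d=2$, $k=3$ and uniform points.

### 4.1. Persistent Betti numbers

Let $U_s(X)$ be the union of the closed balls of radius $s$ centered in $X$. For $1\le p\le d-1$ and $0<s\le s'$, let $\beta_p^{s,s'}(X)$ be the rank of $H_p(U_s(X))\to H_p(U_{s'}(X))$, over any field. By the nerve theorem, this is the persistent Betti number of both the Čech and the alpha filtration. It vanishes if $|X|<p+2$.

**Theorem 4.1.** (i) *Let $T=(\beta_p^{s_i,s_i'})_{i\le m}$ vanish on almost all sets with fewer than $k$ points. If $s_i<s_i'$ for all $i$, or if $d=2$, then $T$ satisfies the Poissonian LDP for every $f\in L^k$.*

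(ii) *Let $d\ge3$, $k=p+2$, and let $f$ be regular. The Betti number $\beta_p^{s,s}$ satisfies the Poissonian LDP if and only if (3.1) holds with $\gamma=\min\{p+1,\lceil d/2\rceil\}$.*

### 4.2. Morse critical points of min-type distance functions

Let $1\le q\le d$ and $s>0$. Let $M_q(X)$ count the $(q+1)$-subsets of $X$ whose smallest circumscribed ball has radius at most $s$, has its center in the relative interior of their convex hull, and has no point of $X$ in its interior. These correspond to the critical points of $\operatorname{dist}(\cdot,X)$ with index $q$ and value at most $s$.

**Theorem 4.2.** *Let $k=q+1$. If $d=2$, then $M_q$ satisfies the Poissonian LDP for every $f\in L^k$. If $d\ge3$ and $f$ is regular, it does so if and only if (3.1) holds with $\gamma=\min\{q+1,\lceil d/2\rceil\}$.*

In $\mathbb R^3$, the condition in both theorems is $\rho_{k,n}=o(\log^2n)$.

## 5. Proofs

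Constants $C,c>0$ may change from line to line and never depend on $n$. Partition $\mathbb R^d$ into a grid of cubes $Q_z$, $z\in\mathbb Z^d$, of diameter $tr_n/2$. We use the maximum norm on $\mathbb Z^d$. A cluster is *anchored* at $z$ if $\ell(Y)\in Q_z$. Let $N_z$ be the number of such clusters of $\mathcal P_n$, and let $p_z=\mathbb EN_z$.

A cluster that meets a cube contains every sample point in that cube, so it is determined by the cubes it meets. Hence $N_z\le M$ for a constant $M=M(d,L/t)$, and adding a point creates or destroys at most $C$ clusters.

Choose an integer $D=D(d,L/t)$ such that $Q_z^+=\bigcup_{|y-z|\le D/2}Q_y$ contains all points within $(2L+2t)r_n$ of $Q_z$. The clusters anchored at $z$ depend only on the points in $Q_z^+$. Moreover,
$$\Delta_n\asymp\sum_zp_z^2+\sum_z\mathbb EN_z(N_z-1)+\sum_{0<|y-z|\le D}\mathbb EN_yN_z\le Cb_n.\tag{5.1}$$
The upper bound on $\Delta_n$ follows from $\sum_{|y-z|\le D}p_yp_z\le C\sum p_z^2$. For the lower bound, note that $\sum p_z^2\le(\tau_n\otimes\tau_n)(\mathcal N_n)$. Also, by the Mecke formula, pairs of clusters at distance greater than $2tr_n$ have intensity $\tau_n\otimes\tau_n$, so they contribute at most $C\sum p_z^2$.

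For an integer $R$, there are $R^d$ shifts of the partition of $\mathbb Z^d$ into cubic *blocks* of side $R$. The *core* of a block consists of its sites at distance greater than $D$ from its complement. Clusters anchored in a core depend only on the points in that block. A given site lies outside the cores for at most a fraction $2dD/R$ of the shifts.

### 5.1. Proof of Theorem 2.1

**Lemma 5.1.** *Let $(W_z,W_z')_{z\in\mathbb Z^d}$ be real random variables bounded by $A$, with $\sum\mathbb E(|W_z|+|W_z'|)<\infty$. Suppose that subfamilies indexed by sets at distance greater than $D$ are independent. Then, with $C=C(A,D,d)$,*
$$\Big|\log\mathbb Ee^{\sum W_z}-\log\mathbb Ee^{\sum W_z'}\Big|\le C\sum_z\mathbb E|W_z-W_z'|,$$
$$\Big|\log\mathbb Ee^{\sum W_z}-\sum_z\mathbb E(e^{W_z}-1)\Big|\le C\sum_{|y-z|\le D}\big(\mathbb E|W_y|\,\mathbb E|W_z|+\mathbf 1_{y\ne z}\mathbb E|W_yW_z|\big).$$

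*Proof.* First consider finite sums, and write $Z_J=\exp\sum_{y\in J}W_y$. If $F\ge0$ depends only on indices within $D$ of $z$, then
$$\mathbb E[FZ_J]\le C\,\mathbb EF\,\mathbb EZ_J.\tag{5.2}$$
Indeed, deleting the factors with $|y-z|\le2D$ changes $Z_J$ by a bounded factor and makes it independent of $F$.

Replace $W_z$ by $W_z'$ one site at a time. By (5.2), applied to the current family, each step multiplies the expectation by some $1+v\ge e^{-2A}$ with $|v|\le C\mathbb E|W_z-W_z'|$. This gives the first bound.

For the second bound, add sites one at a time. Let $z\notin J$ and $U=e^{W_z}-1$. Then $\mathbb EZ_{J\cup\{z\}}/\mathbb EZ_J=1+v$ with $v=\mathbb E[UZ_J]/\mathbb EZ_J$. As above, $|\log(1+v)-v|\le C(\mathbb E|W_z|)^2$. With $J'=\{y\in J:|y-z|>D\}$, independence gives
$$v-\mathbb EU=\frac{\mathbb E[(U-\mathbb EU)(Z_J-Z_{J'})]}{\mathbb EZ_J}.$$
Now use $|Z_J-Z_{J'}|\le CZ_J\sum_{0<|y-z|\le D}|W_y|$ and (5.2), and sum over $z$.

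The first bound for $(|W_z|,0)$ shows that $\mathbb Ee^{\sum|W_z|}<\infty$, and likewise for $W'$. Dominated convergence extends both bounds to infinite sums. ∎

For a function $g$ of $k$-point sets, put $\Gamma_n(g)=\log\mathbb E\exp\sum_{Y\in\mathcal C_n(\mathcal P_n)}g(Y)$. Let $W_z$ be the part of the sum anchored at $z$, and suppose $\|g\|_\infty,\|g'\|_\infty\le a$. Then $|W_z|\le\|g\|_\infty N_z$, and $e^{W_z}-1$ differs from $\sum_{\ell(Y)\in Q_z}(e^{g(Y)}-1)$ by at most $C_a\|g\|_\infty^2N_z(N_z-1)$. Lemma 5.1 and (5.1) yield
$$|\Gamma_n(g)-\Gamma_n(g')|\le C_a\,\tau_n(|g-g'|),\tag{5.3}$$
$$|\Gamma_n(g)-\tau_n(e^g-1)|\le C_a\|g\|_\infty^2\,\Delta_n.\tag{5.4}$$
The constants are the same for every finite atomless intensity measure.

The next lemma requires no differentiability of the limit.

**Lemma 5.2.** *Let $b_n=O(a_n)$ and $S_n=(\xi_n(g_i))_{i\le m}$ with $g_i\in\mathcal G$. If $\psi_n(\theta)=a_n^{-1}\log\mathbb Ee^{a_n\theta\cdot S_n}$ converges to $\psi(\theta)$ for all $\theta$, then $(S_n)$ satisfies the LDP with good rate function $\psi^*$. If $n=O(a_n)$, the same holds with $|\mathcal P_n|/a_n$ appended to $S_n$.*

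*Proof.* In the appended case, a factor $e^{\theta'|\mathcal P_n|}$ multiplies the intensity by $e^{\theta'}$ and the expectation by $e^{n(e^{\theta'}-1)}$. Also $p_z\le M\nu_n(Q_z)$. So $\psi$ is finite by (5.3) in both cases, and the upper bound and goodness follow from the Gärtner–Ellis theorem [4, Theorem 2.3.6].

Let $w_z=p_z$, or $w_z=\nu_n(Q_z)$ in the appended case. Choose blocks of side $R$ such that the sites outside the cores have total weight at most $Ca_n/R$. Omitting the clusters anchored there defines $S_n^R$ and $\psi_n^R$. By (5.3) and Markov's inequality, for all $K,\delta>0$,
$$\sup_{|\theta|\le K}|\psi_n^R-\psi_n|\le C_K/R,\qquad \mathbb P(|S_n-S_n^R|>\delta)\le e^{-a_n(K\delta-C_K/R)}.\tag{5.5}$$

The vector $a_nS_n^R$ is a sum of independent block contributions. The cluster coordinates of the contribution of a block $B$ are bounded by $C_R$, and are nonzero with probability at most $\sum_{z\in B}w_z$. For $|\theta|\le K$, the tilted law of the block therefore has density at most $C_{K,R}$ with respect to the Poisson law, whose intensity is multiplied by $e^{\theta'}$ in the appended case. Its covariance matrix is thus bounded by $C_{K,R}\sum_{z\in B}w_z$.

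Hence the Hessians of $\psi_n^R$ are locally bounded, uniformly in $n$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $\psi_n^R\to\psi^R\in C^1$. Along it, the Gärtner–Ellis theorem gives the full LDP for $S_n^R$, with rate function $(\psi^R)^*$.

Fix $x$ with $\psi^*(x)<\infty$ and $\delta>0$. Take $K=(\psi^*(x)+3)/\delta$ and $R>C_K$. The function $\theta\cdot x-\psi^R(\theta)-\delta|\theta|$ vanishes at $0$ and is negative for $|\theta|=K$. So it has a maximizer $\theta_R$ inside this ball. The point $x_R=\nabla\psi^R(\theta_R)$ satisfies $|x-x_R|\le\delta$ and $\theta_R\cdot(x-x_R)\ge0$. Consequently,
$$(\psi^R)^*(x_R)=\theta_R\cdot x_R-\psi^R(\theta_R)\le\psi^*(x)+C_K/R.$$
The probability in (5.5) is at most $e^{-a_n(\psi^*(x)+2)}$. It follows that
$$\liminf_n a_n^{-1}\log\mathbb P(|S_n-x|<3\delta)\ge-\psi^*(x)-C_K/R.$$
Since the initial subsequence was arbitrary, this holds for the whole sequence. Let $R\to\infty$. ∎

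**Lemma 5.3.** *Let $\Lambda:\mathcal G\to\mathbb R$ satisfy $\Lambda(g)\le0$ for $g\le0$, and $\limsup_j\Lambda(g_j)\le0$ whenever $g_j\downarrow0$. Let $\zeta_n$ be random finite measures. Suppose that each vector $(\zeta_n(g_i))_{i\le m}$ satisfies the LDP whose good rate function is the Legendre transform of $\theta\mapsto\Lambda(\sum\theta_ig_i)$. Then $(\zeta_n)$ satisfies the LDP in $M_+(E)$ with good rate function $\Lambda^*$.*

*Proof.* The Dawson–Gärtner theorem [4, Theorem 4.6.1] gives this LDP in the algebraic dual of $\mathcal G$. If $\Lambda^*(\omega)<\infty$, then $\omega(g)\le(\Lambda^*(\omega)+\Lambda(ag))/a$ for all $a>0$. Hence $\omega$ is positive, and $\omega(g_j)\to0$ whenever $g_j\downarrow0$. By the Daniell–Stone theorem, $\omega\in M_+(E)$. The LDP restricts to $M_+(E)$ by [4, Lemma 4.1.5]. ∎

For binomial input we use the sandwich coupling of [9], with an estimate valid for all $\mu_n$.

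**Lemma 5.4.** *If $b_n\to\infty$ and $b_n=o(n)$, there is a coupling such that, for all $\delta>0$,*
$$b_n^{-1}\log\mathbb P\big(|\mathcal C_n(\mathcal P_n)\triangle\mathcal C_n(\mathcal B_n)|\ge\delta b_n\big)\to-\infty.$$

*Proof.* Let $\varepsilon=(b_n/n)^{1/3}$. Using one i.i.d. sequence and one Poisson clock, construct $\mathcal B_n$ and nested Poisson processes $\mathcal P^-\subset\mathcal P_n\subset\mathcal P^+$, where $\mathcal P^\pm$ has intensity $(1\pm\varepsilon)\nu_n$. The event $\mathcal P^-\subset\mathcal B_n\subset\mathcal P^+$ fails with probability at most $2e^{-cn\varepsilon^2}=2e^{-cb_n/\varepsilon}$.

Call $z$ *bad* if some $k$-set $Y\subset\mathcal P^+$, with $\ell(Y)\in Q_z$ and diameter at most $Lr_n$, satisfies
$$\mathcal P^-\cap B_n(Y)\subset Y,\qquad(\mathcal P^+\setminus\mathcal P^-)\cap B_n(Y)\ne\emptyset.$$
On the sandwich event, every member of the symmetric difference is such a set. So its size is at most $2MG$, where $G$ is the number of bad sites. The Mecke formula gives
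$$\mathbb EG\le C\varepsilon\int(k+V_n)e^{\varepsilon V_n}\,d\tau_n.$$

Let $Q(y)$ be the cube containing $y$. For $Y=\{y_1,\dots,y_k\}$ we have $V_n(Y)\ge\nu_n(Q(y_i))$, so $e^{-V_n(Y)/2}\le\prod_{i\ge2}e^{-\nu_n(Q(y_i))/(2k)}$. Given $y_1$, each other point ranges over boundedly many cubes, and $ve^{-v/(2k)}\le2k$. Therefore $\int e^{V_n/2}d\tau_n\le Cn=Cb_n\varepsilon^{-3}$.

Splitting the integral at $V_n=\varepsilon^{-1/2}$, we get
$$\mathbb EG\le Cb_n\big(\varepsilon^{1/2}+\varepsilon^{-2}e^{-1/(4\sqrt\varepsilon)}\big)=o(b_n).$$
Whether $z$ is bad depends only on $Q_z^+$. By Lemma 5.1, $\log\mathbb Ee^{aG}=o(b_n)$ for every $a>0$. Markov's inequality completes the proof. ∎

*Proof of Theorem 2.1.* (i) By (5.3) and (2.1),
$$\limsup_n|\Lambda_n(g)-\Lambda_n(g')|\le C_a\tau(|g-g'|)$$
for $g,g'\in\mathcal G$ bounded by $a$. If $\Lambda$ exists, Lemmas 5.2 and 5.3 therefore give the LDP. Each ball of $\mathcal G$ is separable in $L^1(\tau)$, so the same bound and a diagonal argument give the statement on subsequences.

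Conversely, suppose the LDP holds with good rate function $I$. Since $\Lambda_n(2g)$ is bounded, Varadhan's lemma [4, Theorem 4.3.1] gives
$$\Lambda_n(g)\to\sup_\eta\{\eta(g)-I(\eta)\}.\tag{5.6}$$

(ii) By (5.4), $\Lambda(g)=\tau(e^g-1)$. To compute $\Lambda^*$, first optimize over constants added to $g$. The Donsker–Varadhan formula [4, Lemma 6.2.13] then gives $\Lambda^*=\mathcal H(\cdot|\tau)$.

A cluster anchored at $z$ requires two points in $Q_z^+$, so $p_z\le M\nu_n(Q_z^+)^2$. By Hölder's inequality and (5.1),
$$b_n^3\le\Big(\sum_z\sqrt{p_z}\Big)^2\sum_zp_z^2\le Cn^2\Delta_n.$$
Hence $b_n=o(n)$. Lemma 5.4 and [4, Theorem 4.2.13] transfer the finite-dimensional LDPs to $\xi_n^{\mathsf B}$, and Lemma 5.3 applies.

(iii) Take blocks of side $R=8dD$. Let $X_B$ count the clusters anchored in the core of $B$, and put $m_B=\mathbb EX_B$. The $X_B$ are independent and bounded by $M'=MR^d$. Two sites within distance $D$ lie in a common core for at least half of the shifts. By (5.1), some shift therefore satisfies
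$$\Delta_n\le C\sum_B\big(m_B^2+\mathbb EX_B(X_B-1)\big).$$

Put $e_B(u)=\log\mathbb Eu^{X_B}-(u-1)m_B$ and $e_B=\sum_{u=1}^{M'+2}|e_B(u)|$. Then
$$|\mathbb Eu^{X_B}-e^{(u-1)m_B}|\le Ce_B,\qquad u=1,\dots,M'+2.$$
The forward difference of order $M'+1$ annihilates the polynomial $\mathbb Eu^{X_B}$. Hence $(e^{m_B}-1)^{M'+1}\le Ce_B$, which gives $m_B^2\le\delta m_B+C_\delta e_B$ for every $\delta>0$. Taking $u=2$ and using $2^X\ge1+X+\binom X2$, we also get $\mathbb EX_B(X_B-1)\le C(e_B+m_B^2)$. Altogether,
$$\Delta_n\le C\delta b_n+C_\delta\sum_Be_B.$$

Thus $\sum_Be_B\ge cb_n$ along a subsequence. Along a further one, there are a fixed $u$ and a fixed sign such that the terms $e_B(u)$ of that sign sum to at least $cb_n$ in absolute value. Let $A_n$ be the union of the cubes in the corresponding cores, and let $g=(\log u)\mathbf 1_{\{1\}}$ on $E=\{0,1\}$. By independence, $|\Lambda_n(g)-\mathbb E\xi_n(e^g-1)|\ge c$.

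Pass to a subsequence along which (2.1) and the LDP of (i) hold. If the rate function were $\mathcal H(\cdot|\tau)$, then (5.6) would give $\Lambda_n(g)\to\tau(e^g-1)$, a contradiction. ∎

### 5.2. Proof of Theorem 2.2

*Proof of (i).* On $\mathbb R^d\times S$, the measure $\mathbb E\xi_n$ has density $F_ne^{-V_n}$, where $F_n=f(x)\prod_if(x+r_ny_i)$. Put $v_n(x)=\nu_n(B(x,(2L+2t)r_n))$. Then $V_n\le v_n(x)$, and $v_n(x)\to0$ at every Lebesgue point of $f$.

Let $f\in L^k$. By Hölder's inequality and continuity of translations in $L^k$, we have $F_n\to f(x)^k$ in $L^1(\mathbb R^d\times S)$. So (2.1) holds. At most $C$ clusters lie within $2tr_n$ of a given $k$-set $Y$. Any such cluster other than $Y$ requires a further point in the ball defining $v_n$. Applying this to both terms of $\Delta_n$, with the Mecke formula for the first, gives
$$\Delta_n\le C\rho_{k,n}\int_{\mathbb R^d\times S}F_n\min\{1,v_n\}=o(\rho_{k,n}).$$
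Theorem 2.1(ii) now applies.

Let $f\notin L^k$. Replacing $f$ by $\min\{f,K\}$ in $F_n$ and letting $K\to\infty$ shows that $b_n/\rho_{k,n}\to\infty$. Apply (5.4) to a small negative constant and use $\Delta_n\le Cb_n$. This gives $\mathbb P(|\mathcal C_n(\mathcal P_n)|\le b_n/2)\le e^{-cb_n}$. A rate function would therefore be infinite on every open set $\{\eta(E)<K\}$, hence everywhere. This contradicts the upper bound for the whole space. ∎

**Lemma 5.5.** *The limit (2.2) exists. For $\|h\|_\infty,\|h'\|_\infty\le a$,*
$$|\Pi(u,h)-\Pi(u',h')|\le C_a\Big(|u-u'|+u^k\int_S|h-h'|\Big),\qquad|\Pi(u,h)|\le C_a\min\{1,u^k\}.\tag{5.7}$$
*Let $r_n\to0$, and let the intensity have density $r_n^{-d}u_n(x)$, where $u_n\to u$ in $L^1$. Then, for bounded measurable $g$,*
$$r_n^d\,\Gamma_n(g\circ\phi_n)\to\int\Pi(u(x),g(x,\cdot))\,dx.\tag{5.8}$$

*Proof.* Adding an independent Poisson process with $N$ points changes the exponent in $\Gamma_n$ by at most $C_aN$. Comparing two intensities with their minimum, we see that $\Gamma_n$ is $C_a$-Lipschitz in the intensity measure, for the total variation norm.

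Let $\Pi_R$ be the expression under the limit in (2.2). In $[0,R')^d$, keep the intensity only on $\lfloor R'/(R+2L)\rfloor^d$ cubes of side $R$ at mutual distance at least $2L$. The expectation then factorizes, so $|\Pi_{R'}-\Pi_R|\le C_au(1/R+R/R')$. Hence the limit exists. The bounds (5.7) follow from the Lipschitz property, (5.3) and $N_z\le M$.

For (5.8), replace $u_n$ and $u$ by a dyadic step function $\tilde u\ge0$ with bounded support. Both sides change by at most $C\|u-\tilde u\|_1+o(1)$. Next replace $g$ by its average $\tilde g$ in $x$ over small dyadic cubes. By (5.3) and (5.7), both sides change by at most $C\|\tilde u\|_\infty^k\int_{\{\tilde u>0\}\times S}|g-\tilde g|$, which can be made arbitrarily small. Finally remove the intensity within $Lr_n$ of the boundaries of these cubes, a mass of $O(r_n^{1-d})$. The expectation factorizes, and (2.2) applies to each factor. ∎

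*Proof of (ii).* Let $S_n=(\xi_n(g_i))_{i\le m}$ and $N=|\mathcal P_n|$. By (5.8),
$$\frac1n\log\mathbb Ee^{n\theta\cdot S_n+\theta'N}\to e^{\theta'}-1+\Psi_{e^{\theta'}}\Big(\sum_i\theta_ig_i\Big).$$
Lemma 5.2 gives LDPs for $S_n$ and for $(S_n,N/n)$. Let $J$ be the joint rate function.

Build $\mathcal P_n$ and $\mathcal B_n$ from one i.i.d. sequence, independent of $N$. Then $|S_n-S_n^{\mathsf B}|\le C|N/n-1|$. The event $\{|N/n-1|<\delta\}$ is independent of $S_n^{\mathsf B}$, and its probability tends to one. Hence the lower and upper limits of $n^{-1}\log\mathbb P(|S_n^{\mathsf B}-x|<\delta)$ both tend to $-J(x,1)$ as $\delta\to0$. Since $S_n^{\mathsf B}$ is bounded, it satisfies the LDP with good rate function $J(\cdot,1)$ [4, Theorem 4.1.11]. This is the Legendre transform of $\theta\mapsto\Psi^{\mathsf B}(\sum\theta_ig_i)$.

We have $\Psi^{\mathsf B}\le\Psi_1$, and $\Psi^{\mathsf B}>-\infty$ by Jensen's inequality. By (5.7) and dominated convergence, both functionals satisfy the hypotheses of Lemma 5.3. ∎

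### 5.3. Proofs of Corollaries 2.3 and 2.4 and Proposition 2.5

*Proof of Corollary 2.3.* Let $\Omega$ be the domain. There are at most $C(1+r_n^{-d})$ clusters, so $r_n\to0$. Theorem 2.1(ii) shows that (a) implies (c) and (d). If (b) fails, then $b_n\asymp r_n^{-d}$ along a subsequence. The normalized counts are then bounded, so (c) and (d) fail.

It remains to prove (a) when $\lambda_n\to\infty$, since the case $\lambda_n\to0$ was settled in Section 5.2. We use a two-ball estimate, as in [10, 14]. Lipschitz domains have the uniform cone property: there is $\kappa\in(0,1/10)$ such that each $x\in\Omega$ has a unit vector $e$ with $B(x'+se,\kappa s)\subset\Omega$ for all $x'\in\Omega\cap B(x,\kappa)$ and $0<s<\kappa$.

Let $Z$ be the union of a pair of clusters in $\mathcal N_n$. It has at most $2k$ points and diameter $O(r_n)$, and it contains $x,x'$ with $|x-x'|\ge tr_n$. One vector $e$ serves both points. After interchanging them if necessary, $(x'-x)\cdot e\ge0$. The ball $B(x'+tr_ne/2,\kappa tr_n/2)$ then lies in $\Omega\cap B(x',tr_n)\setminus B(x,tr_n)$. Thus $V_n(Z)\ge V_n(\{x\})+c\lambda_n$.

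Put $I_n=\int e^{-V_n(\{x\})}\nu_n(dx)$. The Mecke formula and the bound $V_n\ge c\lambda_n$ give
$$\Delta_n\le C\lambda_n^{2k-1}e^{-c\lambda_n}I_n+C\lambda_n^ke^{-c\lambda_n}b_n.$$
Restricting to $k$-tuples within $\delta r_n$ of their first point gives $b_n\ge c_\delta\lambda_n^{k-1}e^{-C\delta\lambda_n}I_n$. A small $\delta$ yields (a). ∎

*Proof of Corollary 2.4.* Dilate space by $1/R_n$. The radius becomes $a_n^{-1/d}$, and the intensity becomes $a_nc_0|x|^{-\alpha}$ on a set that eventually contains every annulus $A_K=\{1/K\le|x|\le K\}$.

A cube at position $x$ with $|x|\ge1$ has $p_z=O(|x|^{-\alpha k})$, with a matching lower bound if it lies in the support. Its terms in (5.1) are $O(|x|^{-\alpha(k+1)})$, because two clusters need at least $k+1$ points. The $O(a_n)$ remaining cubes contribute $O(1)$ each. Summing gives the stated orders of $b_n$ and $\Delta_n$.

Let $\alpha k>d$. By (5.3) and (5.7), restricting $g$ to $x\in A_K$ changes $\Lambda_n(g)$ and $\Lambda(g)$ by $O(K^{-d}+K^{d-\alpha k})$ for large $n$. The intensity may then be restricted to $A_{2K}$, and (5.8) gives $\Lambda_n(g)\to\Lambda(g)$. Apply Lemmas 5.2 and 5.3. ∎

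*Proof of Proposition 2.5.* Let $tr_n=1$ and $m=\lfloor n^{1/4}\rfloor$. The measure $\nu_n$ is supported on $m^2$ distant copies of a configuration of four tiny balls. One ball is a hub. The other three lie at distance $0.9$ from it, at angles of $120^\circ$. Two of these have mass $1$, and the $j$th hub has mass $h_j=O(\log n)$. The remaining balls share the rest of the mass $n$ equally. Each of them contains more than $k$ points except with probability $O(e^{-n^{1/3}})$, which is negligible below.

A copy with occupied hub then has no cluster. A copy with empty hub has $0$, $1$ or $2$ clusters, with probabilities $q_0,q_1,q_2$. With $\omega=e^{-1}/k!$, we have $q_2=\omega^2$, $q_1\ge2\omega(1-\omega)$ and $q_0\le(1-\omega)^2$. So $K:=q_1/(2q_2)$ satisfies $K^2\ge q_0/q_2$. The generating function of the $j$th count is proportional to
$$(u+K)^2+y_j^2,\qquad y_j^2=(e^{h_j}-1+q_0)/q_2-K^2.$$
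Choose $h_j>0$ so that $y_j=\pi j/m$. For $u>0$, Riemann sums give
$$\frac1m\log\mathbb Eu^{|\mathcal C_n(\mathcal P_n)|}\to\frac1\pi\int_0^\infty\log\frac{(u+K)^2+y^2}{(1+K)^2+y^2}\,dy=u-1.$$
Hence $b_n\sim m$ by convexity in $\log u$, and (c) follows from the Gärtner–Ellis theorem. Each of the first $m$ copies contains two clusters with probability bounded away from zero, so $\Delta_n\ge cb_n$. ∎

### 5.4. Proof of Theorem 3.1

Write $\rho=\rho_{k,n}$ and $\lambda=\lambda_n$, and take $L=kt$. The components of size $k$ are exactly the connected clusters. By Theorem 2.2(i), their contribution satisfies the LDP with rate function $I$, for both inputs.

The other components contribute at most $CG$, where $G=\sum_{|Y|>k}|Y|^\gamma$ is summed over components at range $tr_n$. Adding points cannot decrease $G$. Both inputs can be embedded in a Poisson process of intensity $2nf$, except with probability $e^{-cn}$, and $n/\rho\to\infty$. So for (i) and (ii) it suffices to show, for that process, that
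$$\rho^{-1}\log\mathbb P(G\ge\delta\rho)\to-\infty\qquad(0<\delta\le1).\tag{5.9}$$

Consider a Poisson process of intensity $2n\tilde f$. By Cayley's formula and Hölder's inequality, the expected number of connected $j$-subsets is at most $C^jn\lambda^{j-1}\int\tilde f^j$. Let $w\ge0$ and expand $\prod_Y(1+(e^{w(|Y|)}-1))$. Distinct components are disjoint, so the Mecke formula gives
$$\log\mathbb E\exp\sum_{|Y|>k}w(|Y|)\le\sum_{j>k}e^{w(j)}C^jn\lambda^{j-1}\int\tilde f^j.\tag{5.10}$$

(i) Fix $a>0$ and take $\varepsilon\in(0,1)$ with $Ce^a\varepsilon<1$. Let $\tilde f=f\mathbf 1\{\lambda f\le\varepsilon\}$ and $w(j)=aj$. The right side of (5.10) is at most $C_a\rho\int f^k\min\{\lambda f,1\}=o(\rho)$.

The points in $\{\lambda f>\varepsilon\}$ are independent of the others. Their number is Poisson with mean at most $2\rho\varepsilon^{1-k}\int_{\{\lambda f>\varepsilon\}}f^k=o(\rho)$. An added point touches boundedly many components, so it increases $G$ by at most $C$. Thus $\log\mathbb Ee^{aG}=o(\rho)$ for every $a$, and (5.9) follows.

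(ii) Take $\tilde f=f$ and $w(j)=a\min\{j^\gamma,\rho\}\le aj\rho^{1-1/\gamma}$. Under (3.1), $\log(1/\lambda)\sim(\log n)/(k-1)$, so eventually $e^{w(j)}\le\lambda^{-j/(2k+2)}$ for all $j$. The right side of (5.10) is then $O(\rho\lambda^{1/2})$. Since $G\ge\delta\rho$ implies $\sum w(|Y|)\ge a\delta\rho$, we obtain (5.9).

(iii) Fix $x>0$ and let $N=\lceil(x\rho)^{1/\gamma}\rceil$. Scale the balls of (H4) by $r_n$, and place them where $f$ is bounded below. For large $n$ we have $N\le n$ and $\lambda\ge1/n$, so each ball has $\nu_n$-mass at least $n^{-C}$. For either input, the following has probability at least $n^{-CN}$: each ball contains exactly one point, and no other point lies within $(K+t)r_n$ of the center of the configuration. On this event $T\ge x\rho$.

If (3.1) fails, then $\log n\le C\rho^{1-1/\gamma}$ along a subsequence. There $\mathbb P(T\ge x\rho)\ge\exp(-Cx^{1/\gamma}\rho)$, with $C$ independent of $x$. Taking $\theta=1$ shows that $I(y)\ge y-C$ for all $y$. So the LDP upper bound fails on $[x,\infty)$ for large $x$. ∎

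### 5.5. Proofs of Theorems 4.1 and 4.2

The next lemma adapts the construction of Edelsbrunner and Pach [7], and adds the stability required by (H4).

**Lemma 5.6.** *Let $d\ge3$, $1\le p\le d-1$ and $\gamma=\min\{p+1,\lceil d/2\rceil\}$. For large $N$, there are $\sigma\in[1,2]$ and at most $4dN$ points in $B(0,3/2)$, at mutual distances at least $N^{-3}$, with the following property. If $X$ arises by moving each point by at most $N^{-7}$, then $\beta_p(U_\sigma(X))\ge N^\gamma$.*

*Proof.* Put $j=\min\{p,d-\gamma\}$, $l=p-j$ and $J=j+1$. Then $l+1\le\gamma\le\min\{J,d-j\}$. Write points as $(w,x)\in\mathbb R^j\times\mathbb R^{d-j}$. Let $u_1,\dots,u_J\in\mathbb R^j$ be unit vectors forming a regular simplex centered at $0$.

Let $\varepsilon=N^{-3}$. Put $A_i=\varepsilon\{0,\dots,3N\}$ for $i\le\gamma$, and $A_i=\{0\}$ for $i>\gamma$. Take the points
$$\big(\sqrt{1-jJa^2}\,u_i,\ Jae_i\big)\quad(i\le\gamma,\ a\in A_i),\qquad(u_i,0)\quad(\gamma<i\le J).$$
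Suppose $|x|=O(N^{-2})$ and $|w|=O(N^{-4})$. The squared distance from $(w,x)$ to a point of the first kind is
$$1+|x|^2-2w\cdot u_i+J\big((x_i-a)^2-x_i^2\big)+O(N^{-8}).$$
For the second kind, the term with $J$ is absent.

Put $\chi_i=\operatorname{dist}(x_i,A_i)^2-x_i^2$ for $i\le\gamma$, and $\chi_i=0$ otherwise. Define $z_i=J\chi_i-\sum_{i'}\chi_{i'}-2w\cdot u_i$ for $i\le J$. The map $(w,x)\mapsto(z,x)$ is a homeomorphism onto $\{\sum z_i=0\}\times\mathbb R^{d-j}$. For $|x|=O(N^{-2})$ and $|z|=O(\varepsilon^2)$, the perturbed set satisfies
$$\operatorname{dist}((w,x),X)^2=1+\min_iz_i+\sum_{i\le d-j}\operatorname{dist}(x_i,A_i)^2+O(N^{-7}).\tag{5.11}$$
The error is $o(\varepsilon^2)$. Take $\sigma^2=1+(2l+1)\varepsilon^2/8$.

Let $Z$ be the $j$-simplex $\{\sum z_i=0,\ \min z_i\ge-\varepsilon^2\}$. For $v\in(3\varepsilon\{0,\dots,N-1\})^\gamma\times\{0\}$, define, in the coordinates $(z,x)$,
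$$F_v=Z\times\big(v+\varepsilon([0,1]^{l+1}\times\{0\})\big),\qquad F_v'=\{0\}\times\big(v+\varepsilon(\{\tfrac12\}^l\times[-\tfrac12,\tfrac12]^{d-p})\big).$$
These are cells of dimensions $p+1$ and $d-p$.

On the relative boundary $\partial F_v$, either $\min z_i=-\varepsilon^2$, or $x_i\in A_i$ for some $i\le l+1$. Since always $\min z_i\le0$, the main term of (5.11) is at most $1+l\varepsilon^2/4$ there. On $\partial F_v'$, at least $l+1$ coordinates have $\operatorname{dist}(x_i,A_i)=\varepsilon/2$, so the main term is at least $1+(l+1)\varepsilon^2/4$. Hence $\partial F_v\subset U_\sigma(X)$, while $\partial F_v'$ avoids $U_\sigma(X)$.

The cell $F_v$ meets $\partial F_v'$ transversally in one interior point, and misses $F_{v'}'$ for $v'\ne v$. So the linking matrix of the two families of spheres is diagonal with entries $\pm1$. The $N^\gamma$ cycles $\partial F_v$ are therefore independent in $H_p(U_\sigma(X))$. ∎

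*Proof of Theorems 4.1 and 4.2.* Take $t$ larger than twice all the radii involved. The functionals are then additive over components, and (H1) and (H2) hold.

For $s<s'$, condition (H3) with $\gamma=1$ is a result of Edelsbrunner, Kahle and Kanazawa [6], and has a short proof. Let $X'$ be a maximal $(s'-s)$-separated subset of $X$. Then $U_s(X)\subset U_{s'}(X')\subset U_{s'}(X)$, and the nerve of the middle union has bounded degrees. So $\beta_p^{s,s'}(X)\le C|X|$.

For $X$ in general position, $\beta_p^{s,s'}(X)$ and $M_p(X)$ are at most the number of Delaunay $p$-simplices. By the upper bound theorem [13], this number is $O(|X|^{\min\{p+1,\lceil d/2\rceil\}})$. This gives (H3) in the remaining cases, with $\gamma=1$ if $d=2$.

Let $d\ge3$. Lemma 5.6, scaled by $s/\sigma$, gives (H4) for $\beta_p^{s,s}$. For $M_q$, scale by $s/2$ instead, and put $s_0=s\sigma/2\le s$. In general position, the union of balls changes up to homotopy by attaching one $q$-cell for each critical point of index $q$ [2]. Hence $M_q(X)\ge\beta_q(U_{s_0}(X))$ for $q<d$. Since $X\subset B(0,s)$, the set $U_s(X)$ is star-shaped, so also $M_d(X)\ge\beta_{d-1}(U_{s_0}(X))$. Lemma 5.6 with $p=\min\{q,d-1\}$ thus gives (H4) with the stated $\gamma$. Both theorems now follow from Theorem 3.1. ∎
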